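\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{repmain}{Theorem~\ref{thm:main}}

\title{Induced Patterns Easier than Cliques: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $H_{3k}$ consist of a clique on $3k-1$ vertices and one more
  vertex that is adjacent to exactly $2k-1$ of them. Bl\"aser,
  Komarath, and Sreenivasaiah proved that, when $k\geq 2$ is a power
  of two, an induced $H_{3k}$ can be detected in an $n$-vertex graph
  in randomized time $O(n^{\omega(k,k-1,k)})$, the cost of multiplying
  an $n^k\times n^{k-1}$ matrix by an $n^{k-1}\times n^k$ matrix.

  We give a short proof of this theorem from first principles. We
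  arrange $2k$ of the clique vertices in pairs and ask that the extra
  vertex be adjacent to exactly one vertex of each pair. This
  condition is a product of $k$ differences, and expanding the product
  gives the algorithm: one matrix multiplication, followed by signed
  sums of $2^k$ entries. The proof needs no counting of supergraphs,
  no number theory, and no multilinear term detection. It also shows
  that:
  \begin{enumerate}
  \item The theorem holds for every $k\geq 1$.
  \item An $(h-1)$-clique with one more vertex can be detected within
    the Eisenbrand--Grandoni bound for $(h-1)$-cliques whenever that
    vertex has at least $\lfloor (h-1)/3\rfloor\geq 1$ neighbours and
    at least that many non-neighbours in the clique.
  \end{enumerate}
\end{abstract}

\section{Introduction}

Fix a graph $H$, the \emph{pattern}. In the \emph{induced subgraph
isomorphism problem} for $H$, the input is a simple undirected
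\emph{host} graph $G$ on $n$ vertices, and the task is to tell whether
some set of vertices of $G$ induces a copy of $H$. Running times refer
to the Word-RAM, and hidden constants may depend on $H$.

Itai and Rodeh \cite{IR78} used matrix multiplication to find
triangles in $O(n^\omega)$ time. Ne\v{s}et\v{r}il and Poljak
\cite{NP85} extended this to an $O(n^{k\omega})$ bound for every
pattern on $3k$ vertices. With rectangular matrices, Eisenbrand and
Grandoni \cite{EG04} obtained the exponent
$\omega(p+\lceil j/2\rceil,\,p,\,p+\lfloor j/2\rfloor)$ for $3p+j$
vertices, $j\in\{0,1,2\}$. Here $\omega(p,q,r)$ is the exponent of
multiplying an $n^p\times n^q$ matrix by an $n^q\times n^r$ matrix,
and $\omega=\omega(1,1,1)$. These algorithms treat all patterns of a
given size like the clique.

Bl\"aser, Komarath, and Sreenivasaiah \cite{BKS18} found the first
infinite family of patterns for which one can do better. Their pattern
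$H_{3k}$ is a $(3k-1)$-clique together with a vertex adjacent to
exactly $2k-1$ vertices of the clique. Their main theorem, whose
algorithm is randomized with one-sided error, is the following.

\begin{theorem}[\cite{BKS18}]\label{thm:bks}
  If $k=2^\ell$ with $\ell\geq 1$, then an induced $H_{3k}$ can be
  detected in $O(n^{\omega(k,k-1,k)})$ time.
\end{theorem}

This is the bound of \cite{EG04} for a clique with one vertex fewer
than $H_{3k}$. Cutting the product into $n^2$ square products shows
that $\omega(k,k-1,k)\leq (k-1)\omega+2$, which is less than $k\omega$
unless $\omega=2$.

The proof in \cite{BKS18} has four steps. Lucas' theorem is used to
show that every proper supergraph of $H_{3k}$ on the same vertices
contains an even number of copies of $H_{3k}$; this is why $k$ must be
a power of two. A substitution that breaks the automorphisms of the
pattern then reduces the subgraph polynomial to the homomorphism
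polynomial. Next, an arithmetic circuit for the homomorphism
polynomial is assembled from five matrices. Finally, the circuit is
tested for a multilinear term with an odd coefficient.

\subsection*{Our Results}

We prove Theorem~\ref{thm:bks} directly, for the same patterns, with
the same running time and the same kind of error. The restriction on
$k$ is not needed.

\begin{repmain}
  For every $k\geq 1$, the induced subgraph isomorphism problem for
  $H_{3k}$ has a randomized $O(n^{\omega(k,k-1,k)})$ time algorithm
  that rejects every no-instance and accepts every yes-instance with
  probability at least $1/2$.
\end{repmain}

The whole proof is in Section~\ref{sec:main}. It uses the notation of
Section~\ref{sec:prelim} and calls matrix multiplication once, as a
black box. It relies on no other result. In Section~\ref{sec:other},
which is not needed for the main theorem, we apply the same argument
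to other one-vertex extensions of cliques.

\subsection*{Technique}

Let $a(u,v)$ be the adjacency indicator, with $a(v,v)=1$. Call the
vertex outside the clique $v$. It must be adjacent to $k-1$ clique
vertices that play no special role, adjacent to $k$ more clique
vertices $u_1,\dots,u_k$, and non-adjacent to the remaining ones
$w_1,\dots,w_k$. The obvious test for the last two conditions is
$\prod_i a(u_i,v)(1-a(w_i,v))$. This ties $v$ to all of the $u_i$ and
$w_i$ at once, so the problem looks like finding a $3k$-clique.

However, the vertices of a clique are interchangeable, so it does not
matter \emph{which} of $u_i$ and $w_i$ is the neighbour of $v$. We may
therefore test
\[
  \prod_{i=1}^k\bigl(a(u_i,v)-a(w_i,v)\bigr)\neq 0
\]
instead. Each term in the expansion of this product involves only $k$
of the $2k$ paired vertices. That leaves enough time to sum over $v$
by brute force, and what remains is a weighted count of
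$(3k-1)$-cliques. Random $0/1$ weights guard against cancellation
between different copies of the pattern.

Two ingredients are borrowed. Splitting a clique into three tuples in
order to count it by a matrix product is the method of
\cite{NP85,EG04}. Testing a vector for zero by taking a random subset
sum is the idea of Freivalds \cite{Fre79}. Our contribution is the
pairing and the product of differences, which we have not seen used
for this problem.

\subsection*{Other related work}

The closest work after \cite{BKS18} is by Dalirrooyfard, Vuong, and
Vassilevska Williams \cite[Section~4]{DVV19}. Let $H^h_s$ be an
$(h-1)$-clique together with a vertex adjacent to exactly $s$ of its
vertices. They show that for every $h\geq 3$ there is an $s$ for which
$H^h_s$ can be detected within the bound of \cite{EG04} for
$(h-1)$-cliques. Their proof applies a general framework for counting
patterns modulo an integer, here $s+1$, and it selects $s$ using
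results on primes in short intervals. Theorem~\ref{thm:other} below
gives that running time for a whole interval of values of $s$, with no
arithmetic condition.

The general plan of making unwanted subgraphs cancel and then applying
a random test goes back to Floderus, Kowaluk, Lingas, and Lundell
\cite{FKLL15} and to Vassilevska Williams, Wang, Williams, and Yu
\cite{WWWY15}. Sums over the one-vertex extensions of smaller
subgraphs were used by Kloks, Kratsch, and M\"uller \cite{KKM00} and
by Kowaluk, Lingas, and Lundell \cite{KLL13}. Cancellation by
exchanging labels is familiar from Bj\"orklund's algorithm for
Hamiltonicity \cite{Bjo14}. Agrawal and Komarath \cite{AK26} have
recently developed the framework of \cite{BKS18} further for sparse
host graphs.

\section{Preliminaries}\label{sec:prelim}

The host graph is $G=(V,E)$, and $[k]=\{1,\dots,k\}$. A vertex $v$
\emph{sees} a vertex $u$ if $u=v$ or $\{u,v\}\in E$. We put $a(u,v)=1$
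in that case and $a(u,v)=0$ otherwise.

We write concatenation of tuples as juxtaposition. For a tuple $T$ of
vertices, $a(T,v)$ is the product of $a(u,v)$ over the entries $u$ of
$T$. We put $\chi(T)=1$ if the entries of $T$ are distinct and
pairwise adjacent, and $\chi(T)=0$ otherwise. Both quantities equal
$1$ for the empty tuple. Since $\chi$ is a condition on pairs of
entries, it does not depend on their order, and any three tuples
satisfy
\begin{equation}\label{eq:split}
  \chi(UWC)=\chi(UW)\,\chi(UC)\,\chi(CW).
\end{equation}

All arithmetic may be done over the integers or modulo any fixed
prime, with $\omega(p,q,r)$ understood accordingly. The algorithm of
\cite{BKS18} works modulo $2$, and a reader who does the same can
ignore all signs. As in \cite{BKS18}, we write $O(n^{\omega(p,q,r)})$
for the cost of one matrix product. (If exponents are read strictly as
infima, an arbitrary $\varepsilon>0$ is added to them, both there and
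here.) The product has $n^{p+r}$ entries, so $\omega(p,q,r)\geq p+r$.

\section{A Motivating Example: Induced-$P_3$ Isomorphism}

For $k=1$, the pattern $H_3$ is the path $P_3$ on three vertices. It
is folklore that $G$ has an induced $P_3$ exactly when the endpoints
of some edge have different closed neighbourhoods, that is, when
$a(u,v)-a(w,v)\neq 0$ for some edge $\{u,w\}$ and some vertex $v$.

To test this in $O(n^2)$ time, choose a random bit $r(v)$ for each
vertex and compute $d(u)=\sum_v a(u,v)\,r(v)$ for every $u$. Then
evaluate
\[
  d(u)-d(w)=\sum_v\bigl(a(u,v)-a(w,v)\bigr)\,r(v)
\]
for every edge $\{u,w\}$. If there is no induced $P_3$, all these
differences vanish. If there is one, the difference on one of its
edges is non-zero with probability at least $1/2$. The algorithm never
looks at $u$, $w$, and $v$ together. The general algorithm takes such
a difference along $k$ disjoint edges of a clique at the same time.

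\section{Pattern graphs easier than cliques}\label{sec:main}

Fix $k\geq 1$. In this section, $U=(u_1,\dots,u_k)$ and
$W=(w_1,\dots,w_k)$ range over $V^k$, the tuple $C$ ranges over
$V^{k-1}$, and $v$ ranges over $V$. Define
\[
  g(U,W,C,v)=\chi(UWC)\;a(C,v)
  \prod_{i=1}^k\bigl(a(u_i,v)-a(w_i,v)\bigr)\;\in\{-1,0,1\}.
\]

\begin{lemma}\label{lem:witness}
  $G$ has an induced $H_{3k}$ if and only if some value of $g$ is
  non-zero.
\end{lemma}
\begin{proof}
  Suppose that $g(U,W,C,v)\neq 0$. Then $UWC$ is a $(3k-1)$-clique,
  and $v$ sees all of $C$ and exactly one vertex of each pair
  $u_i,w_i$. A vertex of the clique would see both $u_1$ and $w_1$, so
  $v$ lies outside the clique. It has exactly $(k-1)+k$ neighbours in
  the clique, so we have an induced $H_{3k}$.

  Conversely, given an induced $H_{3k}$, let $v$ be its extra vertex.
  List the $2k-1$ neighbours of $v$ in the clique as $UC$ and its $k$
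  non-neighbours as $W$. Then $g(U,W,C,v)=1$.
\end{proof}

\begin{lemma}\label{lem:compute}
  Given a bit $r(C,v)\in\{0,1\}$ for each pair $(C,v)$, all the sums
  \[
    F(U,W)=\sum_{C,v} g(U,W,C,v)\,r(C,v)
  \]
  can be computed in total time $O(n^{\omega(k,k-1,k)})$.
\end{lemma}
\begin{proof}
  Define an $n^k\times n^{k-1}$ matrix $A$ and an $n^{k-1}\times n^k$
  matrix $B$ by
  \[
    A[U,C]=\chi(UC)\sum_v a(U,v)\,a(C,v)\,r(C,v),
    \qquad
    B[C,W]=\chi(CW).
  \]
  Compute $AB$, and put $P[U,W]=\chi(UW)\cdot(AB)[U,W]$. By
  \eqref{eq:split},
  \[
    P[U,W]=\sum_{C,v}\chi(UWC)\,a(C,v)\,a(U,v)\,r(C,v).
  \]
  For $S\subseteq[k]$, let $(U_S,W_S)$ be obtained from $(U,W)$ by
  exchanging $u_i$ and $w_i$ for every $i\in S$. Then
  $\chi(U_SW_SC)=\chi(UWC)$, and the distributive law gives
  \begin{equation}\label{eq:expand}
    \prod_{i=1}^k\bigl(a(u_i,v)-a(w_i,v)\bigr)
    =\sum_{S\subseteq[k]}(-1)^{|S|}\,a(U_S,v).
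  \end{equation}
  Multiplying \eqref{eq:expand} by $\chi(UWC)\,a(C,v)\,r(C,v)$ and
  summing over $C$ and $v$, we get
  \[
    F(U,W)=\sum_{S\subseteq[k]}(-1)^{|S|}\,P[U_S,W_S].
  \]
  Each of the $n^{2k-1}$ entries of $A$ and of $B$ takes $O(n)$ time
  by its definition. Once $AB$ is known, each of the $n^{2k}$ values
  of $P$ and of $F$ takes constant time. So the cost is one matrix
  product plus $O(n^{2k})$, and $2k\leq\omega(k,k-1,k)$.
\end{proof}

The main theorem follows by choosing the bits at random.

\begin{theorem}\label{thm:main}
  For every $k\geq 1$, the induced subgraph isomorphism problem for
  $H_{3k}$ has a randomized $O(n^{\omega(k,k-1,k)})$ time algorithm
  that rejects every no-instance and accepts every yes-instance with
  probability at least $1/2$.
\end{theorem}
\begin{proof}
  Choose the $n^k$ bits $r(C,v)$ independently and uniformly, compute
  $F$ by Lemma~\ref{lem:compute}, and accept if some value of $F$ is
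  non-zero. If $G$ has no induced $H_{3k}$, then $g=0$ by
  Lemma~\ref{lem:witness}, so $F=0$. Otherwise, fix $(U,W,C,v)$ with
  $g(U,W,C,v)=\pm1$. Whatever the other bits are, flipping $r(C,v)$
  changes $F(U,W)$ by $\pm1$. Hence $F(U,W)\neq 0$ with probability at
  least $1/2$.
\end{proof}

\section{Algorithms for other extensions of cliques}\label{sec:other}

In Section~\ref{sec:main}, the pairing served only to remove the
dependence between $v$ and $W$. The adjacencies between $v$ and the
unpaired vertices are checked inside the matrix $A$, so they can be
prescribed freely. Recall that $H^h_s$ is an $(h-1)$-clique together
with a vertex adjacent to exactly $s$ of its vertices.

\begin{theorem}\label{thm:other}
  Let $h-1=3p+j$ with $p\geq1$ and $j\in\{0,1,2\}$, and let
  $p\leq s\leq h-1-p$. Then an induced $H^h_s$ can be detected, with
  one-sided error, in time
  $O(n^{\omega(p+\lceil j/2\rceil,\,p,\,p+\lfloor j/2\rfloor)})$.
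\end{theorem}
\begin{proof}
  Put $t=\lfloor j/2\rfloor$ and $q=p+\lceil j/2\rceil$, so that
  $h-1=2p+t+q$ and $0\leq s-p\leq t+q$. Fix strings
  $\beta\in\{0,1\}^t$ and $\gamma\in\{0,1\}^q$ with $s-p$ ones in
  total. Let $U,W$ range over $V^p$, let $D$ range over $V^t$, and let
  $C$ range over $V^q$. Put $a_\beta(D,v)=1$ if $a(d_i,v)=\beta_i$ for
  every entry $d_i$ of $D$, and $a_\beta(D,v)=0$ otherwise. Define
  $a_\gamma(C,v)$ in the same way, and let
  \[
    g(U,W,D,C,v)=\chi(UWDC)\,a_\beta(D,v)\,a_\gamma(C,v)
    \prod_{i=1}^p\bigl(a(u_i,v)-a(w_i,v)\bigr).
  \]
  If this is non-zero, then $UWDC$ is an $(h-1)$-clique. The vertex
  $v$ lies outside it, because $v$ sees only one of $u_1,w_1$, and has
  $p+(s-p)=s$ neighbours in it. Conversely, an induced $H^h_s$ gives
  the value $1$: put $p$ neighbours of the extra vertex in $U$, put
  $p$ non-neighbours in $W$, and arrange the other clique vertices
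  according to $\beta$ and $\gamma$.

  Choose random bits $r(C,v)$ and define
  \begin{align*}
    A[UD,C]&=\chi(UDC)\sum_v\bigl(a(U,v)\,a_\beta(D,v)\bigr)
             \bigl(a_\gamma(C,v)\,r(C,v)\bigr),\\
    B[C,W]&=\chi(CW),\\
    P[UD,W]&=\chi(UDW)\cdot(AB)[UD,W].
  \end{align*}
  By \eqref{eq:split} and \eqref{eq:expand}, as in
  Lemma~\ref{lem:compute},
  \[
    \sum_{C,v}g(U,W,D,C,v)\,r(C,v)
    =\sum_{S\subseteq[p]}(-1)^{|S|}\,P[U_SD,W_S].
  \]
  Accept if this is non-zero for some $(U,W,D)$. The error analysis is
  that of Theorem~\ref{thm:main}.

  The sums over $v$ in $A$ form a matrix product with exponent
  $\omega(p+t,1,q)$, and $AB$ has exponent $\omega(p+t,q,p)$. All
  other work is linear in the sizes of the matrices involved. The
  function $\omega(\cdot,\cdot,\cdot)$ is non-decreasing in each
  argument and invariant under permuting the arguments (see
  \cite{Bla13}). Since $p\geq1$, both exponents are at most
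  $\omega(q,p,p+t)$, as claimed.
\end{proof}

\section{Discussion}

A pattern that contains a $t$-clique is at least as hard to detect as
a $t$-clique \cite{DVV19}. Thus the exponents in
Theorems~\ref{thm:main} and~\ref{thm:other} cannot be lowered without
lowering those of \cite{EG04} for cliques on $3k-1$ and $h-1$
vertices, respectively.

Like the algorithm of \cite{BKS18}, ours is randomized. Randomness
enters only in the choice of $r$, and we do not know whether it can be
removed at no cost in the exponent. It would also be interesting to
handle the values of $s$ that Theorem~\ref{thm:other} leaves out,
where too few pairs are available to balance the matrix product.

\begin{thebibliography}{99}

\bibitem{AK26}
P.~Agrawal and B.~Komarath.
Faster algorithms for finding small induced patterns in sparse host
graphs. arXiv:2610.00567, 2026.

\bibitem{Bjo14}
A.~Bj\"orklund.
Determinant sums for undirected Hamiltonicity.
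\emph{SIAM J. Comput.}, 43(1):280--299, 2014.

\bibitem{Bla13}
M.~Bl\"aser.
Fast matrix multiplication.
\emph{Theory of Computing, Graduate Surveys}, 5:1--60, 2013.

\bibitem{BKS18}
M.~Bl\"aser, B.~Komarath, and K.~Sreenivasaiah.
Graph pattern polynomials.
In \emph{FSTTCS 2018}, LIPIcs 122, pages 18:1--18:13, 2018.
Full version: arXiv:1809.08858.

\bibitem{DVV19}
M.~Dalirrooyfard, T.~D. Vuong, and V.~Vassilevska Williams.
Graph pattern detection: Hardness for all induced patterns and faster
non-induced cycles.
In \emph{STOC 2019}. Full version: arXiv:1904.03741.

\bibitem{EG04}
F.~Eisenbrand and F.~Grandoni.
On the complexity of fixed parameter clique and dominating set.
\emph{Theoret. Comput. Sci.}, 326:57--67, 2004.

\bibitem{FKLL15}
P.~Floderus, M.~Kowaluk, A.~Lingas, and E.-M. Lundell.
Detecting and counting small pattern graphs.
\emph{SIAM J. Discrete Math.}, 29(3):1322--1339, 2015.

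\bibitem{Fre79}
R.~Freivalds.
Fast probabilistic algorithms.
In \emph{MFCS 1979}, LNCS 74, pages 57--69, 1979.

\bibitem{IR78}
A.~Itai and M.~Rodeh.
Finding a minimum circuit in a graph.
\emph{SIAM J. Comput.}, 7(4):413--423, 1978.

\bibitem{KKM00}
T.~Kloks, D.~Kratsch, and H.~M\"uller.
Finding and counting small induced subgraphs efficiently.
\emph{Inform. Process. Lett.}, 74:115--121, 2000.

\bibitem{KLL13}
M.~Kowaluk, A.~Lingas, and E.-M. Lundell.
Counting and detecting small subgraphs via equations.
\emph{SIAM J. Discrete Math.}, 27(2):892--909, 2013.

\bibitem{NP85}
J.~Ne\v{s}et\v{r}il and S.~Poljak.
On the complexity of the subgraph problem.
\emph{Comment. Math. Univ. Carolin.}, 26(2):415--419, 1985.

\bibitem{WWWY15}
V.~Vassilevska Williams, J.~R. Wang, R.~Williams, and H.~Yu.
Finding four-node subgraphs in triangle time.
In \emph{SODA 2015}, pages 1671--1680, 2015.

\end{thebibliography}

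\end{document}
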